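# Asymmetric removal and its limitations: short proofs, without Ruzsa's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gishboliner, Shapira and Wigderson proved, assuming Ruzsa's genus conjecture, that some triangle-free tripartite graph is not $K_3$-abundant. We give a short elementary proof that needs no conjecture. The graph is explicit and has 75 vertices, and the only substantial step is one application of the Cauchy–Schwarz inequality. We also give a half-page proof of their other main theorem, the polynomial removal lemma for pairs of odd cycles, with the exponent improved from $4\ell+2$ to $4\ell-2$.

## 1. Introduction

An $n$-vertex graph is *$\varepsilon$-far from $F$-free* if at least $\varepsilon n^2$ edges must be deleted to destroy all copies of $F$. A graph with $\varepsilon n^2$ edge-disjoint copies of $F$ is $\varepsilon$-far from $F$-free. Conversely, in an $\varepsilon$-far graph, a maximal family of edge-disjoint copies has at least $\varepsilon n^2/e(F)$ members.

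A graph $H$ is *$K_3$-abundant* if there is a constant $C$ such that, for every $0<\varepsilon\le 1/2$ and all sufficiently large $n$, every $n$-vertex graph that is $\varepsilon$-far from triangle-free contains at least $\varepsilon^C n^{|V(H)|}$ copies of $H$. Such an $H$ must be tripartite. By the construction of Ruzsa and Szemerédi [RS], it must also be triangle-free.

### Previous results

Gishboliner, Shapira and Wigderson [GSW] proved two main theorems.

**(A)** [GSW, Theorem 1.6] *If Ruzsa's genus conjecture holds, then some triangle-free tripartite graph is not $K_3$-abundant.*

The conjecture asserts that for every linear equation of genus one, some subset of $\{1,\dots,N\}$ of size $N^{1-o(1)}$ contains no non-trivial solution.

**(B)** [GSW, Theorem 1.3, in the precise form of Corollary 2.2] *Let $1\le k<\ell$ and $n\ge 200\ell k^2/\varepsilon^2$. An $n$-vertex graph with $\varepsilon n^2$ edge-disjoint copies of $C_{2k+1}$ has $\Omega_\ell(\varepsilon^{4\ell+2})\,n^{2\ell+1}$ copies of $C_{2\ell+1}$.*

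They asked whether (A) can be proved unconditionally, and suggested a route through convex equations. Girão, Hurley, Illingworth and Michel [GHIM] showed that this route cannot work. They also found a small explicit graph for (A), but its non-abundance still rests on Ruzsa's conjecture. I know of no earlier unconditional proof.

For triangles and pentagons, (B) improved an exponential bound of Csaba [C]. A general vertex-addition theorem [GHIM, Theorem 2.7] gives another route to polynomial bounds for odd cycles. That paper also obtains effective bounds for $(k,\ell)=(1,2)$, and I claim no priority for the exponent in that case.

### New results

**Theorem 1.** *There is a triangle-free tripartite graph $H$ on $75$ vertices with the following property. For every sufficiently small $\varepsilon>0$ and every $n\ge n_0(\varepsilon)$, some $n$-vertex graph has at least $\varepsilon n^2$ edge-disjoint triangles and at most*
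$$\varepsilon^{\frac13\log_2(1/\varepsilon)}\,n^{75}$$
*copies of $H$. In particular, $H$ is not $K_3$-abundant.*

**Theorem 2.** *Let $1\le k<\ell$, $r=2k+1$, $\varepsilon>0$ and $n\ge 8\ell r/\varepsilon^2$. An $n$-vertex graph with at least $\varepsilon n^2$ edge-disjoint copies of $C_r$ has at least*
$$\frac{\varepsilon^{4\ell-2}\,n^{2\ell+1}}{4(2\ell+1)(4r)^{2\ell-2}}$$
*copies of $C_{2\ell+1}$.*

Theorem 1 is (A) without its hypothesis, so it answers the question of [GSW]. Theorem 2 implies (B), since $8r\le 200k^2$ and $r<2\ell$. For graphs that are $\varepsilon$-far from $C_r$-free, apply it with $\varepsilon/r$ in place of $\varepsilon$. Both proofs are self-contained.

### What is simpler, and what is borrowed

The earlier approach to (A) turns the cycles of $H$ into a system of linear equations, verifies that the system has genus one, and invokes the conjecture. In [GSW] this takes two probabilistic reductions, a Ramsey-type argument, five lemmas on random graphs, and a proof of unique 3-colourability.

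We use none of these steps. The vertices of our host graph are vectors, and adjacent vectors have equal length and meet at $120^\circ$. Three pairwise adjacent vectors must sum to zero, which is why the host has few triangles. The new observation is that a triangle-free graph can be just as rigid. Summing one quadratic form over the edges of $H$ shows that every homomorphism from $H$ to the host collapses $H$ onto a triangle.

The use of Euclidean length in such constructions goes back to Behrend [B] and Ruzsa–Szemerédi [RS]. The $120^\circ$ version is due to Gowers and Janzer [GJ]. We replace their random, approximate discretisation by an explicit, exact one. Lemma 3 is a vector form of the equality case of Hoffman's eigenvalue bound [H], proved here directly.

For (B), we keep the idea of [GSW] of finding an odd path with both ends in one neighbourhood. Their proof cleans the family of cycles, fixes a vertex, cleans again, and passes through a sampling argument. We clean once and count directly. The count is an injective variant of a chain-counting lemma of Katz and Tao [KT].

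## 2. Proof of Theorem 1

For vectors $X,Y$ in a Euclidean space, put
$$Q(X,Y)=|X|^2+4\langle X,Y\rangle+|Y|^2 .$$
Expanding gives
$$Q(X,Y)+Q(Y,Z)+Q(Z,X)=2\,|X+Y+Z|^2. \tag{1}$$

### 2.1. The graph $H$

The parts of $H$ are $V_i=\{i\}\times\mathbb F_5^2$ for $i\in\mathbb Z_3$. Join $u=(i,a,s)$ to $v=(i+1,b,t)$, and write $u\to v$, when
$$t-s=a^2+2ab+1. \tag{2}$$

The graph $H$ is triangle-free. Indeed, a triangle would have vertices $(0,a,\cdot)$, $(1,b,\cdot)$, $(2,c,\cdot)$. Adding (2) over its edges gives $0=(a+b+c)^2+3$, but $-3=2$ is not a square in $\mathbb F_5$.

By (2), every vertex has five out-neighbours and five in-neighbours. The out-neighbours of $(i,a,s)$ form a line of slope $2a$ in the $(b,t)$-plane, and changing $s$ gives a different parallel line. So distinct vertices $(i,a,s)$ and $(i,a',s')$ have exactly one common out-neighbour if $a\ne a'$, and none if $a=a'$.

**Lemma 3.** *If $f:V(H)\to\mathbb R^d$ satisfies $Q(f(u),f(v))=0$ for every edge $uv$, then $f$ is constant on each $V_i$.*

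*Proof.* Let $\mu_i$ be the mean of $f$ on $V_i$, and write $f(v)=\mu_i+g(v)$ for $v\in V_i$. Put $h(v)=\sum_{u\to v}g(u)$. Write $\|g\|^2=\sum_v|g(v)|^2$, and likewise for $h$.

Fix $i$ and let $\gamma_a=\sum_s g(i,a,s)$, so that $\sum_a\gamma_a=0$. The count of common out-neighbours gives
$$\sum_{v\in V_{i+1}}|h(v)|^2=5\sum_{u\in V_i}|g(u)|^2+\sum_{a\ne a'}\langle\gamma_a,\gamma_{a'}\rangle=5\sum_{u\in V_i}|g(u)|^2-\sum_a|\gamma_a|^2 .$$
Hence $\|h\|\le\sqrt5\,\|g\|$.

Now sum $Q(f(u),f(v))$ over all edges. There are 125 edges between any two parts. The terms linear in $g$ vanish, because these edges form a regular bipartite graph and $g$ sums to zero on each part. By (1) and Cauchy–Schwarz,
$$0=250\,|\mu_0+\mu_1+\mu_2|^2+10\|g\|^2+4\sum_v\langle h(v),g(v)\rangle\ \ge\ (10-4\sqrt5)\,\|g\|^2 .$$
Since $10>4\sqrt5$, we get $g=0$. ∎

### 2.2. The host graph

Let $m\ge13$ be an integer and put $q=2^m$. For each pair $x,y\in\{1,\dots,q\}^m$, let $z=-x-y$ and form three vectors in $\mathbb R^{m+3}$:
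$$
\begin{aligned}
X&=(\,x,\ 0,\ |y|,\ -|z|\,),\\
Y&=(\,y,\ -|x|,\ 0,\ |z|\,),\\
Z&=(\,z,\ |x|,\ -|y|,\ 0\,).
\end{aligned}
$$
Let $\Gamma$ be the union of all the triangles $XYZ$. We need three facts about it.

**(i) $\Gamma$ has $q^{2m}$ edge-disjoint triangles.** Since $X+Y+Z=0$, any two vertices of one of our triangles determine the third. Since $x,y,z\ne0$, the position of the zero among the last three coordinates tells us which vertex is $X$, which is $Y$ and which is $Z$. So each edge determines $(x,y)$.

**(ii) $\Gamma$ has at most $N:=q^{m+6}$ vertices.** Each of $x,y,z$ takes at most $(2q)^m$ values. Each of $|x|^2,|y|^2,|z|^2$ is an integer between $1$ and $4mq^2$. So the number of vertices is at most
$$3(2q)^m(4mq^2)^2=48m^2q^{m+5}\le q^{m+6},$$
as $48m^2\le2^m$ for $m\ge13$.

**(iii) There are at most $N^3$ homomorphisms $H\to\Gamma$.** The vectors $X,Y,Z$ all have squared length $\rho=|x|^2+|y|^2+|z|^2$. From $\rho=|X+Y|^2=2\rho+2\langle X,Y\rangle$ we get $\langle X,Y\rangle=-\rho/2$, so $Q(X,Y)=0$. The same holds for the other two pairs. Thus $Q$ vanishes on every edge of $\Gamma$. By Lemma 3, every homomorphism $H\to\Gamma$ is constant on each of the three parts of $H$.

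### 2.3. Blowing up

Given $0<\varepsilon\le2^{-169}$, put $L=\log_2(1/\varepsilon)$ and $m=\lfloor L/13\rfloor\ge13$, and take $\Gamma$ and $N$ as above. For $n\ge N$, let $w=\lfloor n/N\rfloor\ge n/(2N)$. Replace each vertex of $\Gamma$ by $w$ copies, indexed by $\mathbb Z_w$, and each edge by a complete bipartite graph. Add isolated vertices to obtain a graph $G$ on exactly $n$ vertices.

Each triangle in (i) yields $w^2$ edge-disjoint triangles of $G$, namely those with indices $(\alpha,\beta,\alpha+\beta)$. So the number of edge-disjoint triangles in $G$ is at least
$$q^{2m}w^2\ \ge\ \frac{n^2}{4q^{12}}\ \ge\ 2^{-13m}n^2\ \ge\ \varepsilon n^2 .$$

Every embedding of $H$ in $G$ avoids the isolated vertices, and so projects to a homomorphism $H\to\Gamma$. By (iii), $G$ has at most $N^3w^{75}\le N^{-72}n^{75}$ copies of $H$. Finally, $\log_2N=m(m+6)\ge(m+1)^2\ge L^2/169$, so
$$N^{-72}\le 2^{-L^2/3}=\varepsilon^{L/3}.$$
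This proves Theorem 1. ∎

**Remark.** The same host works for every $2d$-regular graph $H'$, with $d>0$, whose adjacency matrix $A$ has least eigenvalue at least $-d$. For real-valued $f$ we have
$$\sum_{uv\in E(H')}Q(f(u),f(v))=2f^{\mathsf T}(dI+A)f,$$
and $dI+A$ is positive semidefinite. So each coordinate of a homomorphism $H'\to\Gamma$ lies in the kernel of $dI+A$. The image of any one vertex is then determined by the images of its neighbours. Hence $G$ has at most $n^{|V(H')|}/N$ copies of $H'$, and $H'$ is not $K_3$-abundant.

## 3. Proof of Theorem 2

Label the vertices of each of the given edge-disjoint cycles $C$ in cyclic order as $C(j)$, $j\in\mathbb Z_r$. Let $\Omega$ be the set of pairs $(v,C)$ in which $v$ is a neighbour of $C(0)$ other than $C(1)$. If $p(u)$ of the cycles have $C(0)=u$, then $u$ has degree at least $2p(u)$. By Cauchy–Schwarz,
$$|\Omega|\ \ge\ \sum_u p(u)\bigl(2p(u)-1\bigr)\ \ge\ \sum_u p(u)^2\ \ge\ \varepsilon^2n^3 .$$

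**Cleaning.** For vertices $v,u$ and $j\in\mathbb Z_r$, the *class* $[v,j,u]$ consists of the pairs $(v,C)\in\Omega$ with $C(j)=u$. Put $D=\varepsilon^2n/(2r)$, so that $D\ge4\ell$. While some class is non-empty but has fewer than $D$ members, delete its members from $\Omega$. There are $rn^2$ classes and each is selected at most once, so at least $\varepsilon^2n^3/2$ pairs survive. Now every non-empty class has at least $D$ members.

**Counting.** Fix a walk $j_1,\dots,j_{2\ell}$ in $\mathbb Z_r$ with steps $\pm1$, such that $j_1=j_{2\ell}=0$ and $j_2=1$. To obtain one, go once around the cycle and then back and forth along an edge $\ell-k-1$ times.

Choose a surviving pair $(v,C)$ and put $u_1=C(0)$ and $u_2=C(1)$. The vertices $v,u_1,u_2$ are distinct, and the class $[v,j_2,u_2]$ is non-empty. By edge-disjointness, different pairs give different triples $(v,u_1,u_2)$.

For $i=2,\dots,2\ell-1$ in turn, choose $(v,C')$ in the non-empty class $[v,j_i,u_i]$ and put $u_{i+1}=C'(j_{i+1})$. The next class $[v,j_{i+1},u_{i+1}]$ is non-empty, since it contains $(v,C')$. Also $u_iu_{i+1}$ is an edge of $C'$, so different choices of $C'$ give different vertices $u_{i+1}$. At least $D-2\ell\ge D/2$ choices avoid all the earlier vertices, and we use only these.

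Since $j_1=j_{2\ell}=0$, the definition of $\Omega$ shows that both $u_1$ and $u_{2\ell}$ are adjacent to $v$. So $v,u_1,\dots,u_{2\ell}$ is a cycle of length $2\ell+1$. We have built at least
$$\frac{\varepsilon^2n^3}{2}\left(\frac{\varepsilon^2n}{4r}\right)^{2\ell-2}$$
such sequences, and each copy of $C_{2\ell+1}$ arises from at most $2(2\ell+1)$ of them. This proves Theorem 2. ∎

## References

[B] F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, *Proc. Nat. Acad. Sci. U.S.A.* 32 (1946), 331–332.

[C] B. Csaba, Regular decomposition of the edge set of graphs with applications, arXiv:2109.12394.

[GHIM] A. Girão, E. Hurley, F. Illingworth and L. Michel, Abundance: asymmetric graph removal lemmas and integer solutions to linear equations, *J. Lond. Math. Soc.* (2024); arXiv:2310.18202.

[GJ] W. T. Gowers and B. Janzer, Generalizations of the Ruzsa–Szemerédi and rainbow Turán problems for cliques, arXiv:2003.02754.

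[GSW] L. Gishboliner, A. Shapira and Y. Wigderson, An efficient asymmetric removal lemma and its limitations, *Forum Math. Sigma* 13 (2025), e38; arXiv:2301.07693.

[H] A. J. Hoffman, On eigenvalues and colorings of graphs, in *Graph Theory and its Applications*, Academic Press, 1970, 79–91.

[KT] N. H. Katz and T. Tao, Bounds on arithmetic projections, and applications to the Kakeya conjecture, *Math. Res. Lett.* 6 (1999), 625–630.

[RS] I. Z. Ruzsa and E. Szemerédi, Triple systems with no six points carrying three triangles, in *Combinatorics (Keszthely, 1976)*, Vol. II, North-Holland, 1978, 939–945.
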